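\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\sgn}{sgn}

\title[Negative top Chern forms by counting]
{A counting proof that Griffiths-positive metrics can have negative top Chern form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short elementary proof of Du's theorem that, for $r\geq9$, some
Griffiths-positive metric on $\mathcal O_{\PP^r}(1)^{\oplus r}$ has negative
top Chern form on a nonempty open set. The sign is found by counting
monomials in an exterior algebra. The same count also gives an example with
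$r=8$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Positivity of Chern forms and the main theorem}

Consider a holomorphic vector bundle $E$ of rank $r$ with a Hermitian metric
$h$ and Chern curvature $R_h$. One calls $h$ Griffiths positive when
\[
 \langle R_h(u,\bar u)v,v\rangle_h>0
\]
for all nonzero tangent vectors $u$ of type $(1,0)$ and nonzero fiber vectors
$v$ over the same point. The top Chern form is
$c_r(E,h)=\det\bigl(\frac{\sqrt{-1}}{2\pi}R_h\bigr)$. Griffiths
\cite{Griffiths} conjectured that the Chern forms of such a metric, and more
generally its Schur forms, are pointwise positive. Du \cite[Theorem~1.1]{Du}
disproved this by establishing the cases $r\geq9$ of the following statement.

\begin{theorem}\label{thm:main}
Let $r\geq8$. There is a smooth Griffiths-positive Hermitian metric $h$ on
$E=\mathcal O_{\PP^r}(1)^{\oplus r}$ such that $c_r(E,h)<0$ at every point of
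some nonempty open subset of $\PP^r$.
\end{theorem}

The aim of this note is a simpler proof. It needs nothing beyond exterior
algebra, the Cauchy--Schwarz inequality and the local formula for the
curvature. The case $r=8$, which appears to be new, takes a few additional
lines.

In low degree there is no such failure. The second Chern form was treated by
Griffiths \cite{Griffiths} and Fagioli \cite{Fagioli}, and weak positivity of
the third is a theorem of Wan \cite{Wan}. The least $r$ for which the
conclusion of Theorem~\ref{thm:main} holds therefore lies between four and
eight; we do not determine it. In every degree, the signed Segre forms are
positive by Guler \cite{Guler}, and positivity under stronger curvature
assumptions is due to Bott and Chern \cite{BottChern}, Li \cite{Li} and Finski
\cite{Finski}. The numerical counterpart of the conjecture, for ample bundles,
is the theorem of Fulton and Lazarsfeld \cite{FL}.

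\subsection{Reformulation and strategy of the proof}

At a point of an $r$-dimensional base, the curvature is a biquadratic function
$P(u,v)$, and the top Chern form is a scalar $F(P)$ times a positive volume
form. Up to normalization, $F$ is the double mixed discriminant of Finski
\cite{Finski}. The difficulty is to exhibit $P\geq0$ with $F(P)<0$.

Du builds such a $P$ in rank nine from the positive map of Breuer \cite{Breuer}
and Hall \cite{Hall}. He evaluates $F$ by applying a determinant of
differential operators to a $9\times9$ determinant. That calculation uses a
block determinant formula, the ordinary and all-minors Cayley identities, the
apolar pairing, and Gaussian moments.

We use none of these tools. We turn the fiber variables, as well as the tangent
variables, into differentials. Then $P$ becomes a $(2,2)$-form $[P]$, and
$F(P)$ is the coefficient of the volume form in $[P]^r/r!$. This is the
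familiar Berezin integral for the top Chern form (compare \cite{MQ}), and the
resulting symmetry between base and fiber is also used in \cite{Wan}. Its
advantage here is that $P$ is a short sum of products $f(u)g(v)$, and almost
every term of the power vanishes because a differential is repeated.

\subsection{The counterexamples}

We define two functions $P_3$ and $P_2$, of ranks nine and eight, by a single
formula. Up to conjugation of the fiber variable, $P_3$ is the tensor of the
map $\Phi_1$ discovered by Du, and $P_2$ arises from it by deleting one tangent
and one fiber coordinate. In both cases $F$ reduces to a cube in which ten
terms survive: two positive terms, indexed by the derangements of three
letters, and eight negative ones. They give
\[
 F(P_3)=2\cdot24^2-2\cdot24^2-6\cdot16^2=-1536,
 \qquad F(P_2)=-80.
\]
The first value agrees with the one found in \cite{Du}.

Section~\ref{sec:algebra} contains this count. Section~\ref{sec:geometry}
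passes to higher rank and to projective space. There we follow Du in adding
scalar summands and using a logarithmic cutoff, but we let the cutoff supply
strict positivity too, so that one estimate suffices. No result of \cite{Du} is
assumed.

\section{Biquadratic functions and top Chern forms}\label{sec:algebra}

A \emph{biquadratic function of rank $r$} is a real-valued function
\[
 P(u,v)=\sum P_{ijkl}\,u_i\bar u_j\,v_k\bar v_l
 \qquad(u,v\in\C^r).
\]
For complex coordinates $s,t$, put $[s\bar t]=\sqrt{-1}\,ds\wedge d\bar t$.
These $2$-forms commute with each other, and we omit the wedge sign between
them. They satisfy $\overline{[s\bar t]}=[t\bar s]$ and the exchange rule
\begin{equation}\label{eq:exchange}
 [s\bar t]\,[p\bar q]=-[s\bar q]\,[p\bar t].
\end{equation}
On a space with coordinates $s_1,\dots,s_n$, let $dV_s=\prod_i[s_i\bar s_i]$.
For a form $\alpha$ with constant coefficients, $\int\alpha$ denotes the
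coefficient of $dV_s$ in $\alpha$. If $M$ is an $n\times n$ matrix of
$2$-forms, then \eqref{eq:exchange} gives
\begin{equation}\label{eq:det}
 \frac1{n!}\Bigl(\sum_{i,j=1}^nM_{ij}[s_i\bar s_j]\Bigr)^n
 =\sum_{\sigma\in S_n}\prod_{i=1}^nM_{i\sigma(i)}[s_i\bar s_{\sigma(i)}]
 =\det M\;dV_s.
\end{equation}
Define
\[
 [P]=\sum P_{ijkl}[u_i\bar u_j][v_k\bar v_l],
 \qquad
 F(P)=\frac1{r!}\int_{\C^r\times\C^r}[P]^r\in\mathbb R.
\]
Suppose that $P(u,v)=\langle R_h(u,\bar u)v,v\rangle_h$ at a point $p$ of an
$r$-dimensional base, in a frame orthonormal at $p$. Then
$M_{kl}=\sum_{i,j}P_{ijkl}[u_i\bar u_j]$ is the transpose of the matrix
$\sqrt{-1}R_h|_p$, so \eqref{eq:det} with $s=v$ yields
\begin{equation}\label{eq:chern}
 c_r(E,h)|_p=(2\pi)^{-r}F(P)\,dV_u.
\end{equation}

We now define the examples. For $x,y\in\C^3$, let
\[
 a_{ij}=x_i\bar x_j+y_j\bar y_i,\qquad
 b_{ij}=x_i\bar y_j-x_j\bar y_i
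\]
be the inner product and the determinant of the vectors $(x_i,\bar y_i)$ and
$(x_j,\bar y_j)$ in $\C^2$. A prime indicates the same expression in a second
set of variables $x',y'\in\C^3$. Set
\[
 \psi=\sum_{1\leq i<j\leq3}\bigl(a_{ii}a'_{jj}+a_{jj}a'_{ii}
   -2\operatorname{Re}(a_{ij}a'_{ij}+b_{ij}b'_{ij})\bigr);
\]
this is the Breuer--Hall map written as a biquadratic function. For
$m\in\{2,3\}$, take
\[
 u=(x,y,w)\in\C^3\times\C^m\times\C^3,\qquad
 v=(x',y',w')\in\C^3\times\C^3\times\C^m,
\]
with the convention $y_3=0$ when $m=2$. Then
\begin{equation}\label{eq:P}
 P_m(u,v)=\psi+\sum_{i,j=1}^ma_{ij}\,w'_i\bar w'_j
             +\sum_{i,j=1}^3a'_{ij}\,w_i\bar w_j
\end{equation}
is a biquadratic function of rank $6+m$. Only $m=3$ is needed for the cases
$r\geq9$ of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:positive}
The functions $P_2$ and $P_3$ are nonnegative.
\end{proposition}

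\begin{proof}
The two sums in \eqref{eq:P} are nonnegative because $(a_{ij})$ and
$(a'_{ij})$ are Gram matrices. Lagrange's identity
$|a_{ij}|^2+|b_{ij}|^2=a_{ii}a_{jj}$ and the Cauchy--Schwarz inequality give
\[
 2|a_{ij}a'_{ij}+b_{ij}b'_{ij}|
 \leq2\sqrt{a_{ii}a_{jj}a'_{ii}a'_{jj}}
 \leq a_{ii}a'_{jj}+a_{jj}a'_{ii},
\]
so $\psi\geq0$ as well.
\end{proof}

Capital letters will denote the corresponding $2$-forms:
\[
 X_{ij}=[x_i\bar x_j],\quad Y_{ij}=[y_j\bar y_i],\quad
 A_{ij}=X_{ij}+Y_{ij},\quad B_{ij}=[x_i\bar y_j]-[x_j\bar y_i].
\]
Write $\Delta_m=\det(A_{ij})_{i,j\leq m}$. All the numbers we need come from
the following lemma.

\begin{lemma}\label{lem:count}
Let $\sigma\in S_m$. For each $i\leq m$, let $Z_i$ be either $X_{i\sigma(i)}$
or $Y_{i\sigma(i)}$, the first choice being made $d$ times. In the variables
$x_1,\dots,x_m,y_1,\dots,y_m$, one has
\[
 \int\Delta_m\,Z_1\cdots Z_m=\sgn(\sigma)\,d!\,(m-d)!.
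\]
\end{lemma}

\begin{proof}
Applying $\sigma$ to the indices of the covectors $d\bar x_j$ and $dy_j$
permutes the columns of $X$ and $Y$. This fixes the volume form and multiplies
$\Delta_m$ by $\sgn(\sigma)$, so we may assume $\sigma=\mathrm{id}$. Let
$S=\{i:Z_i=X_{ii}\}$. The product $Z_1\cdots Z_m$ annihilates $Y_{ij}$ unless
$i,j\in S$, and annihilates $X_{ij}$ unless $i,j\notin S$. Hence $\Delta_m$ may
be replaced by
\[
 \det(Y_{ij})_{i,j\in S}\,\det(X_{ij})_{i,j\notin S}
 =d!\,(m-d)!\prod_{i\in S}Y_{ii}\prod_{i\notin S}X_{ii},
\]
where the equality follows from \eqref{eq:exchange}.
\end{proof}

\begin{theorem}\label{thm:value}
One has $F(P_3)=-1536$ and $F(P_2)=-80$.
\end{theorem}

\begin{proof}
\emph{Reduction to ten terms.}
The variables $w'$ occur only in the first sum of \eqref{eq:P}, and the
variables $w$ only in the second. A nonzero term of $[P_m]^{6+m}$ therefore
takes $m$ factors from the first sum, three from the second, and three from
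$[\psi]$. By the multinomial theorem and \eqref{eq:det},
\begin{equation}\label{eq:cube}
 F(P_m)=\int\Delta_m\Delta'_3\,\frac{[\psi]^3}{3!},
 \qquad
 [\psi]=\sum_{k\neq l}A_{kk}A'_{ll}-\sum_ff f'.
\end{equation}
Here the variables are $x,y,x',y'$, and $f$ runs through
$A_{ij},A_{ji},B_{ij},\bar B_{ij}$ for $i<j$. For a form $\alpha$ in
$(x,y)\in\C^3\times\C^m$, put $\lambda_m(\alpha)=\int\Delta_m\alpha$. A term
$\alpha\beta'$ of $[\psi]^3/3!$ contributes
$\lambda_m(\alpha)\lambda_3(\beta)$ to \eqref{eq:cube}.

Say that $dx_i,d\bar y_i$ lie in \emph{row} $i$ and that $d\bar x_i,dy_i$ lie
in \emph{column} $i$. Thus $A_{ij}$ uses row $i$ and column $j$, while $B_{ij}$
uses rows $i,j$ and $\bar B_{ij}$ uses columns $i,j$. For both values of $m$,
every monomial of $\Delta_m$ leaves exactly one covector free in each row and
each column. So $\alpha\beta'$ contributes only if each of $\alpha$ and $\beta$
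uses every row and every column exactly once.

In particular, a contributing term has three distinct factors, and its $3!$
orderings cancel the denominator. It cannot contain both a factor
$A_{kk}A'_{ll}$ and a factor $ff'$: each of $k,l$ would have to be the one
index missing from $f$, whereas $k\neq l$. Three factors of the first kind must
come from one of the two derangements of $\{1,2,3\}$, and their product is
$DD'$ with
\[
 D=A_{11}A_{22}A_{33}.
\]
Three factors of the second kind must include equally many $B$'s and
$\bar B$'s. Their product is then $-\alpha\alpha'$, where $\alpha$ is one of
the eight forms
\[
 C=A_{12}A_{23}A_{31},\qquad \bar C,\qquad
 T_{ijk}=B_{ij}\bar B_{kj}A_{ki}\quad\bigl(\{i,j,k\}=\{1,2,3\}\bigr).
\]
(The sign in $B_{ji}=-B_{ij}$ cancels in $\alpha\alpha'$.) Consequently,
\begin{equation}\label{eq:ten}
 F(P_m)=2\lambda_m(D)\lambda_3(D)
 -\sum_{\alpha\in\{C,\,\bar C,\,T_{ijk}\}}\lambda_m(\alpha)\lambda_3(\alpha).
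\end{equation}

\emph{Rank nine.}
Expanding $A=X+Y$ and applying Lemma~\ref{lem:count}, we get
\[
 \lambda_3(D)=\lambda_3(C)=\lambda_3(\bar C)
 =\sum_{d=0}^3\binom3d\,d!\,(3-d)!=24.
\]
By the exchange rule,
\begin{align}
 T_{ijk}
 &=\bigl([x_i\bar y_j]-[x_j\bar y_i]\bigr)
   \bigl([y_j\bar x_k]-[y_k\bar x_j]\bigr)A_{ki}\notag\\
 &=\bigl(X_{ij}Y_{jk}+Y_{ij}X_{jk}-X_{ik}Y_{jj}-Y_{ik}X_{jj}\bigr)
   (X_{ki}+Y_{ki}).\label{eq:T}
\end{align}
Each of these eight monomials is of the type in Lemma~\ref{lem:count}, with
$d\in\{1,2\}$, and its coefficient is the sign of its permutation. Hence
$\lambda_3(T_{ijk})=8\cdot2=16$, and \eqref{eq:ten} becomes
\[
 F(P_3)=2\cdot24^2-2\cdot24^2-6\cdot16^2=-1536.
\]

\emph{Rank eight.}
Now $Y_{i3}=Y_{3i}=0$. Using $X_{i3}X_{3j}=-X_{ij}X_{33}$ and \eqref{eq:T}, we
factor out $X_{33}$ and apply Lemma~\ref{lem:count} with $m=2$:
\begin{align*}
 D&=A_{11}A_{22}X_{33},&\lambda_2(D)&=2+1+1+2=6,\\
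 C&=-A_{12}X_{21}X_{33},&\lambda_2(C)&=2+1=3,\\
 T_{132}&=-Y_{12}A_{21}X_{33},&\lambda_2(T_{132})&=1+2=3,\\
 T_{123}&=(X_{11}Y_{22}-Y_{12}X_{21})X_{33},&\lambda_2(T_{123})&=1+1=2.
\end{align*}
The functional $\lambda_2$ commutes with conjugation and is invariant under
interchanging the indices $1$ and $2$. Since $\bar T_{ijk}=T_{kji}$, it equals
$3$ on the two forms $T_{ijk}$ with $j=3$, and $2$ on the other four. Thus
\[
 F(P_2)=2\cdot6\cdot24-2\cdot3\cdot24-(2\cdot3+4\cdot2)\cdot16=-80.\qedhere
\]
\end{proof}

\section{Compact counterexamples from biquadratic functions}
\label{sec:geometry}

It remains to realize a small perturbation of a nonnegative biquadratic
function as the curvature, at one point, of a global Griffiths-positive metric.

\begin{proposition}\label{prop:global}
Let $P\geq0$ be a biquadratic function of rank $r$, and let $0<\varepsilon<1$.
There is a smooth Griffiths-positive metric $h$ on
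$\mathcal O_{\PP^r}(1)^{\oplus r}$ such that, at the origin of the standard
affine chart, the standard frame is orthonormal and
\[
 \langle R_h(u,\bar u)v,v\rangle_h
 =(1-\varepsilon)P(u,v)+\varepsilon|u|^2|v|^2.
\]
\end{proposition}

\begin{proof}
Subscripts $u,\bar u$ will denote directional derivatives. For a metric with
matrix $h$, the formula $R_h=\bar\partial(h^{-1}\partial h)$ reads
\begin{equation}\label{eq:curvature}
 \langle R_h(u,\bar u)v,v\rangle_h
 =-v^*h_{u\bar u}v+(h_uv)^*h^{-1}(h_uv)\geq-v^*h_{u\bar u}v.
\end{equation}
Let $Q(z)$ be the Hermitian matrix defined by $v^*Q(z)v=P(z,v)-|z|^2|v|^2$. Its
entries are linear combinations of the $z_i\bar z_j$, so $Q_{u\bar u}=Q(u)$.
Fix a smooth function $\theta:\mathbb R\to[0,1-\varepsilon]$ equal to
$1-\varepsilon$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For
$0<\delta<1$, set
\[
 \chi(z)=\theta(\delta\log|z|),\qquad
 h(z)=\frac{I}{1+|z|^2}-\chi(z)Q(z)\qquad(z\in\C^r),
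\]
with $\chi(0)=1-\varepsilon$. Then $h$ is smooth. Outside the ball
$|z|\leq e^{-1/\delta}$ it is the direct sum of Fubini--Study metrics, which
extends over the hyperplane at infinity and is Griffiths positive.

On that ball we have $|z|^2\leq\delta$. The derivatives of $\chi$ of order
$k=1,2$ are $O(\delta|z|^{-k})$, while $Q=O(|z|^2)$ and $dQ=O(|z|)$. Hence
every term of $(\chi Q)_{u\bar u}$ in which $\chi$ is differentiated is
$O(\delta)$ for $|u|=1$. Uniformly on the ball and in unit vectors $u,v$, we
obtain $h=I+O(\delta)$ and
\[
 -v^*h_{u\bar u}v=1-\chi+\chi P(u,v)+O(\delta)\geq\varepsilon+O(\delta).
\]
For small $\delta$, therefore, $h$ is a metric, and it is Griffiths positive by
\eqref{eq:curvature}. Near the origin,
$h=I-|z|^2I-(1-\varepsilon)Q(z)+O(|z|^4)$, and \eqref{eq:curvature} gives the
stated curvature.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:positive} and Theorem~\ref{thm:value} provide $P\geq0$
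with $F(P)<0$ in ranks eight and nine. If $P$ has rank $n$, adding
$|u_{n+1}|^2|v_{n+1}|^2$ raises the rank by one and, by the binomial theorem,
leaves $F$ unchanged. So such a $P$ exists in every rank $r\geq8$. Since $F$ is
continuous, we can choose $0<\varepsilon<1$ with
\[
 F\bigl((1-\varepsilon)P+\varepsilon|u|^2|v|^2\bigr)<0.
\]
By \eqref{eq:chern}, the Griffiths-positive metric of
Proposition~\ref{prop:global} then has negative top Chern form at the origin,
and hence on a neighborhood of it.
\end{proof}

\end{document}
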